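# Universal linear optics with the minimum number of two-level atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many two-level atoms are needed to make an arbitrary linear optical network in free space. The atoms are held at fixed positions, interact only through the vacuum field, and are controlled only through their transition frequencies. We consider the $M$ multipole channels up to a given degree. We construct one arrangement of $M(M+1)/2$ atoms which, when shrunk by a factor $h$, reproduces every lossless reciprocal scattering matrix on these channels with an error of order $h$, including all leakage into other channels. No arrangement with fewer tunable atoms can reach arbitrarily small errors. The result holds for the two-dimensional model of Havukainen, Drobný, Stenholm and Bužek, and for electric dipoles in three dimensions. Mirrors, beam splitters and interferometers are then different settings of one device. The device is smaller than a wavelength and has a narrow band of operation, which we estimate.

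## I. Introduction

An optical component is ultimately a collection of atoms, and its action on light results from the interference of the waves they radiate. Havukainen, Drobný, Stenholm and Bužek [1] followed this process numerically for one photon in two dimensions. They obtained a mirror from 1584 two-level atoms and a beam splitter from 881, combined such components into an interferometer, and concluded that arbitrary linear networks can be modeled in this way. Their evidence consists of examples, each with its own arrangement of atoms. It does not tell us how accurate a network can be made or how many atoms it requires.

Individual components are now much better understood. A single ordered layer can reflect almost perfectly [2,3], and such a mirror has been observed [4]. Structured arrays can shape wavefronts and focus light [5,6]. Small groups of resonant dipoles can support high multipoles and superdirective patterns [7,8]. These designs perform particular tasks.

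Universal networks have been developed along a different line. Interferometer meshes realize every unitary matrix with as many controls as it has parameters [9,10], and so does a multimode slab with distributed phase modulation [11]. A fully connected impedance network does the same for symmetric unitary matrices [12]. In these devices the waves are guided or wired, and the designer chooses which modes each control couples. Atoms in free space offer no such choice. Every atom interacts with every other, the interactions are fixed by the geometry, and every atom radiates into unwanted modes.

For programmable scatterers with such mutual coupling, recent work gives upper bounds on the fidelity that a given device can reach [13]. For a multimode waveguide with local perturbations, numerical optimization has realized a $4\times4$ unitary with twice as many controls as parameters [14]. A recent survey lists as open the question of how the number of controls limits the set of accessible operators [15].

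In this paper we settle this question for lossless atoms in free space at one frequency. The count of parameters is attained exactly, with no auxiliary atoms. To our knowledge this has not been shown before for any system of free-space scatterers.

Several ingredients are borrowed. Choosing reactive loads so that a prescribed real current becomes resonant is due to Harrington and Mautz [16]. Closely spaced sources of alternating sign are the basis of superdirective antennas [17]. Grinevich and Novikov [18] gave examples of point scatterers with degenerate or high-multipole zero modes. The number $M(M+1)/2$ is also Ledermann's count of the diagonal entries needed to give a symmetric matrix nullity $M$ [19], and our triangular ordering resembles that of Reck et al. [9]. The new step is to show that the free-space interaction permits a resonance of this maximal multiplicity, with independent radiation patterns and full control of its splitting.

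The field modes are introduced in Sec. II. In Sec. III we derive the scattering matrix and state the result. Section IV contains the construction and Sec. V the lower bound. Section VI treats optical components, wave packets and states with several photons. We conclude in Sec. VII.

## II. Multipole channels of the free field

We fix the frequency $\omega$ and measure lengths in units of $c/\omega$.

In two dimensions we keep the polarization normal to the plane, as in Ref. [1]. A photon is then described by a function of its direction $\theta$. We use the orthonormal basis $1/\sqrt{2\pi}$, $(-i)^m\cos m\theta/\sqrt\pi$, $(-i)^m\sin m\theta/\sqrt\pi$, and call its members channels. Up to a common factor their fields are the real functions

$$
\psi_a(x)=J_0(r),\quad \sqrt2J_m(r)\cos m\phi,\quad \sqrt2J_m(r)\sin m\phi , \tag{2.1}
$$

which satisfy $\sum_a\psi_a(x)\psi_a(x')=J_0(|x-x'|)$. A channel of order $m$ is given the degree $\nu_a=m$. There are $M=2L+1$ channels of degree at most $L$.

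In three dimensions the $\psi_a$ are the real regular vector spherical waves, normalized by

$$
\sum_a\psi_a(x)\psi_a(x')^T=\tfrac32(1+\nabla\nabla^T)\frac{\sin|x-x'|}{|x-x'|}.
$$

An electric multipole of order $l$ has degree $l-1$, and a magnetic one has degree $l$. There are $M=2L^2+6L+3$ channels of degree at most $L$.

In both cases the power series of the Bessel functions give, as $h\to0$,

$$
h^{-\nu_a}\psi_a(hx)\to p_a(x),\qquad \sum_{\nu_a>L}|\psi_a(hx)|^2=O(h^{2L+2}). \tag{2.2}
$$

The $p_a$ are linearly independent homogeneous polynomials. They are multiples of $r^m\cos m\phi$ and $r^m\sin m\phi$ in two dimensions, and of $\nabla(r^lY_{lm})$ and $x\times\nabla(r^lY_{lm})$ in three.

In these bases time reversal is complex conjugation. A lossless reciprocal network on the first $M$ channels is therefore a symmetric unitary matrix $U$. Such matrices form a manifold of dimension

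$$
N_*=M(M+1)/2 .
$$

## III. The Hamiltonian and the scattering matrix

### A. The Hamiltonian

For an infinite cavity the Hamiltonian of Ref. [1] is, with $\hbar=1$,

$$
H=\int d^2k\,c|{\bf k}|\,a_{\bf k}^\dagger a_{\bf k}+\sum_j\omega_j\sigma_+^j\sigma_-^j+g\sum_j\int\frac{d^2k}{2\pi}\left(e^{i{\bf k}\cdot{\bf r}_j}\sigma_+^ja_{\bf k}+{\rm h.c.}\right).
$$

In the one-excitation sector the field amplitudes can be eliminated exactly. This gives the atoms the self-energy

$$
\Sigma_{ij}=g^2\int\frac{d^2k}{(2\pi)^2}\frac{e^{i{\bf k}\cdot({\bf r}_i-{\bf r}_j)}}{\omega-c|{\bf k}|+i0}=-\gamma\left[{\cal G}(x_i-x_j)+iJ_0(|x_i-x_j|)\right],
$$

where $\gamma=g^2\omega/2c^2$ and $x_j=\omega{\bf r}_j/c$. We absorb the real diagonal part, the Lamb shift, into $\omega_j$ and remove a smooth cut-off. The standard integrals $\int_0^\infty J_0(kr)dk=1/r$ and ${\rm P}\!\int_0^\infty J_0(kr)dk/(k-1)=-\frac\pi2[Y_0(r)+{\bf H}_0(r)]$, with ${\bf H}_0$ the Struve function, give

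$$
{\cal G}(x)=\frac1{\pi|x|}-\frac12\left[Y_0(|x|)+{\bf H}_0(|x|)\right]. \tag{3.1}
$$

In three dimensions we use the standard coupled-dipole model [20]. Each atom has a fixed real dipole direction, $\gamma$ is half its decay rate, and

$$
{\cal G}(x)=\tfrac32(1+\nabla\nabla^T)\frac{\cos|x|}{|x|}. \tag{3.2}
$$

Both interactions have a homogeneous near field:

$$
h^\sigma{\cal G}(hx)\to G(x)\qquad(h\to0,\ x\ne0). \tag{3.3}
$$

In two dimensions $\sigma=1$ and $G=1/(\pi|x|)$. In three dimensions $\sigma=3$ and $G=\frac32(3\hat x\hat x^T-1)/|x|^3$. The function $G$ is even and is real analytic away from the origin.

### B. The scattering matrix

We describe an atom by a *site* $\xi=(x,d)$. The dipole $d$ is a real number in two dimensions and a real vector in three. We write $\psi_a(\xi)=d\cdot\psi_a(x)$ and ${\cal G}(\xi,\xi')=d\cdot{\cal G}(x-x')d'$, and likewise for $p_a$ and $G$. For atoms at distinct positions, define

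$$
A_{jj}=\delta_j=\frac{\omega-\omega_j}{\gamma},\qquad A_{ij}={\cal G}(\xi_i,\xi_j)\ \ (i\neq j),\qquad V_{ja}=\psi_a(\xi_j),\qquad \Gamma=VV^T .
$$

Atom $j$ couples to the energy-normalized channel $a$ with strength $\sqrt{\gamma/\pi}\,V_{ja}$. The one-photon scattering matrix is therefore

$$
S=1-2iV^T(A+i\Gamma)^{-1}V. \tag{3.4}
$$

The matrix $\Gamma$ is positive definite, so the inverse exists. Indeed, if $V^T\alpha=0$, point sources with amplitudes $\alpha_j$ produce no field outside a ball. By analytic continuation they produce none away from the atoms, which forces $\alpha=0$.

When $A$ is invertible, Eq. (3.4) becomes

$$
S={\cal C}(K)\equiv2(1+iK)^{-1}-1,\qquad K=V^TA^{-1}V. \tag{3.5}
$$

For real symmetric arguments, $\|{\cal C}(K)-{\cal C}(K')\|\le2\|K-K'\|$. All matrix norms are operator norms.

The replacement $(d_j,\delta_j)\to(\alpha d_j,\alpha^2\delta_j)$, for real $\alpha\ne0$, leaves $S$ unchanged. We may thus use dipoles of any nonzero length in the construction and normalize them at the end.

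### C. The result

We call an arrangement of atoms *universal with error $\varepsilon$* if, for every symmetric unitary $M\times M$ matrix $U$, some real detunings give

$$
\|S-U\oplus1\|\le\varepsilon .
$$

The identity acts on all channels of degree greater than $L$.

**Theorem.** *Fix $L$ in either model.*

*(a) There are $N_*$ distinct points $x_j$, unit dipoles $d_j$, and constants $C,h_0>0$ such that, for $0<h<h_0$, atoms at the points $hx_j$ are universal with error $Ch$. The detunings satisfy $|\delta_j|\le Ch^{-\sigma}$.*

*(b) If an arrangement with $N$ tunable atoms, and any number of untuned ones, is universal with error $\varepsilon<1/(2M)$, then*

$$
N\ge N_*\,\frac{\ln[1/(2M\varepsilon)]}{\ln(131M^3/\varepsilon)}. \tag{3.6}
$$

*In particular, $N\ge N_*$ whenever $\varepsilon\le(262M^4)^{-N_*}$.*

The coupling $g$ enters only through the $\delta_j$. It can be taken small enough that all atomic frequencies lie close to $\omega$.

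## IV. Construction of the network

We use $M$ clusters containing $1,2,\dots,M$ atoms. Each cluster has one resonant mode, and the near field shifts its other modes far from resonance. The $b$ detunings of cluster $b$ control the frequency of its mode and the couplings of that mode to the $b-1$ earlier ones.

There are two small parameters: the relative size $s$ of a cluster and the overall size $h$. We first work with the static interaction $G$ and choose $s$. Afterwards $s$ stays fixed and $h\to0$.

### A. A single cluster

We begin by choosing the spacing of the atoms.

**Lemma 1.** *For every $b\geq1$ there are real numbers $t_1<\dots<t_b$ with the following property. Let $w_j=1/\prod_{i\ne j}(t_j-t_i)$. Let $\Omega$ be the symmetric matrix with off-diagonal elements $|t_i-t_j|^{-\sigma}$ and with its diagonal fixed by $\Omega w=0$. Then $\Omega$ has rank $b-1$.*

*Proof.* For $b=1$ we have $\Omega=0$. Suppose $t_1,\dots,t_{b-1}$ have been found, with weights $w'_j$, and let $t_b=\tau\to\infty$. Up to a common factor the new weights are

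$$
w_j=\frac{\tau w_j'}{\tau-t_j}\to w_j'\quad(j<b),\qquad w_b=-\frac{\tau}{\prod_{j<b}(\tau-t_j)}\sim-\tau^{2-b}.
$$

The off-diagonal elements in the last column are $O(\tau^{-\sigma})$. Hence the upper left block tends to the previous matrix, which has rank $b-2$. The last diagonal element is

$$
\Omega_{bb}=-\frac{\tau}{w_b}\sum_{j<b}w_j'(\tau-t_j)^{-\sigma-1}\sim\binom{\sigma+b-2}{b-2}\tau^{-\sigma},
$$

because the sum is a divided difference of order $b-2$. Eliminating the last index therefore changes the upper left block by $O(\tau^{-\sigma})$. For large $\tau$ the Schur complement has rank at least $b-2$, so $\Omega$ has rank at least $b-1$. Since $\Omega w=0$, equality holds. ∎

Let $\xi(t)=(x(t),d(t))$ be a polynomial curve of sites with $x'(0)\neq0$ and

$$
\kappa=d(0)\cdot G(x'(0))\,d(0)\ne0. \tag{4.1}
$$

We place $b$ atoms at the sites $\xi_j=\xi(st_j)$. The controls of the cluster are a real number $\lambda$ and a real vector $c=(c_0,\dots,c_{b-2})$, and we put $c_{b-1}=1$. Define an amplitude vector $q$ by the Vandermonde system

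$$
\sum_jq_j(st_j)^i=c_i,\qquad i=0,\dots,b-1 .
$$

All limits below are uniform for bounded controls. As $s\to0$ we have $s^{b-1}q\to w$, so no $q_j$ vanishes for small $s$. For a smooth function $F$ of the site, Taylor's theorem gives

$$
\sum_jq_jF(\xi_j)=\ell_cF+O(s),\qquad \ell_cF\equiv\sum_{i=0}^{b-1}\frac{c_i}{i!}\frac{d^i}{dt^i}F(\xi(t))\Big|_{t=0}. \tag{4.2}
$$

We now choose the scaled detunings

$$
y_j=\frac{\lambda}{|q|^2}-\frac1{q_j}\sum_{i\ne j}G(\xi_j,\xi_i)q_i . \tag{4.3}
$$

Let $A_b$ be the matrix with diagonal $y_j$ and off-diagonal elements $G(\xi_i,\xi_j)$. Then $A_bq=\lambda q/|q|^2$, and so $q^TA_bq=\lambda$.

Homogeneity of $G$ gives $s^\sigma A_b\to\kappa\Omega$, while the direction of $q$ tends to that of $w$. By Lemma 1, the restriction of $A_b$ to the orthogonal complement of $q$ has an inverse of norm $O(s^\sigma)$. This is the precise sense in which the other modes are far from resonance.

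### B. Placing the clusters

Cluster $b$ lies on a curve $\xi_b(t)$ with center $z_b=x_b(0)$. We denote its control vector by $c^{(b)}$ and its functional (4.2) by $\ell_b$. The near field of its mode is

$$
f_b(\xi)=\ell_b\,G(\xi,\cdot).
$$

**Lemma 2.** *There are curves satisfying (4.1), with distinct centers, and reference values of the $c^{(b)}$, such that:*

*(i) $\ell_bf_a=0$ for $a<b$, and these $b-1$ equations form a nonsingular linear system for $c^{(b)}$;*

*(ii) the $M\times M$ matrix $\Lambda^0_{ab}=\ell_bp_a$ is invertible.*

*Proof.* Suppose the first $b-1$ clusters have been chosen. Since $b-1<M$, some nonzero combination $p$ of $p_1,\dots,p_M$ is annihilated by $\ell_1,\dots,\ell_{b-1}$.

We claim that $f_1,\dots,f_{b-1},p$ are linearly independent. Evaluate $f_a$ at $x=z_a+\tau x_a'(0)$, $d=d_a(0)$. As $\tau\downarrow0$, the highest derivative in (4.2) dominates and gives

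$$
f_a\sim\kappa_a\binom{\sigma+a-2}{a-1}\tau^{-\sigma-a+1}.
$$

This is unbounded, whereas the other functions are bounded near $z_a$. The claim follows.

These functions are analytic on the connected set of sites with $x\ne z_1,\dots,z_{b-1}$. They are therefore independent on any small ball in that set, and their matrix of values at some $b$ sites in the ball is nonsingular. Take a smooth curve in the ball that passes through these sites and satisfies (4.1) at some point. Approximate it in the $C^1$ norm by a polynomial curve. For a close approximation, the functions remain independent along the curve, and (4.1) holds on an interval.

The Wronskian of independent analytic functions of one variable has only isolated zeros. We may thus move the origin of $t$ to a point where (4.1) holds and where the Wronskians of $(f_1,\dots,f_{b-1})$ and $(f_1,\dots,f_{b-1},p)$ are both nonzero.

The first Wronskian gives (i), which determines $c^{(b)}$. The second shows that the nonzero functional $\ell_b$ cannot annihilate $p$ as well. Hence $\ell_b$ is independent of $\ell_1,\dots,\ell_{b-1}$ on the span of the $p_a$. At $b=M$ this is (ii). ∎

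Collect all the controls into $u=(c^{(b)},\lambda_b)_{b=1}^M\in\mathbb R^{N_*}$. Define a real symmetric $M\times M$ matrix by

$$
Z^0_{bb}(u)=\lambda_b,\qquad Z^0_{ab}(u)=\ell_bf_a\quad(a<b).
$$

It vanishes at the reference point $u_*$ given by Lemma 2 and $\lambda_b=0$.

The elements $Z^0_{ab}$ with $a\le b$ depend only on the first $b$ clusters. By (i), their derivative with respect to the controls of cluster $b$ is invertible at $u_*$. The Jacobian of $Z^0$ is thus block triangular and nonsingular. We fix a closed ball ${\cal B}$ around $u_*$ on which $Z^0$ is a homeomorphism onto its image and $\Lambda^0(u)$ is invertible. The image contains all symmetric matrices of norm at most some $\rho>0$.

We shall use the following consequence.

**Lemma 3.** *A continuous map $\Phi$ from ${\cal B}$ to the real symmetric matrices has a zero if $\|\Phi-Z^0\|\le\rho$ throughout ${\cal B}$.*

*Proof.* The map $u\mapsto(Z^0)^{-1}\big(Z^0(u)-\Phi(u)\big)$ sends ${\cal B}$ continuously into itself. By Brouwer's theorem it has a fixed point, and there $\Phi=0$. ∎

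### C. The coupled clusters

We now put the atoms at the physical positions $hx_j$ and set $\delta_j=h^{-\sigma}y_j$. Equation (3.3) gives

$$
h^\sigma A=\bigoplus_bA_b+B,\qquad B=B_0+E_h .
$$

Here $B_0$ contains the static interactions between different clusters. The correction $E_h$ is independent of $u$ and tends to zero as $h\to0$ at fixed $s$.

Let ${\sf q}$ be the $N_*\times M$ matrix whose columns are the amplitude vectors of the clusters. Let $R$ be the inverse of the compression of $h^\sigma A$ to the orthogonal complement of these columns, extended by zero. Define

$$
\tilde{\sf q}={\sf q}-RB{\sf q},\qquad Z={\rm diag}(\lambda_b)+{\sf q}^TB{\sf q}-{\sf q}^TBRB{\sf q}.
$$

The columns of ${\sf q}$ are eigenvectors of $\bigoplus_bA_b$. Block inversion therefore gives, whenever $Z$ is invertible, the exact identity

$$
(h^\sigma A)^{-1}=\tilde{\sf q}Z^{-1}\tilde{\sf q}^T+R. \tag{4.4}
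$$

First set $E_h=0$ and let $s\to0$. The centers are distinct, so $B_0=O(1)$. By Sec. IV A, $R$ then exists and is $O(s^\sigma)$. Although ${\sf q}$ is large, Eq. (4.2) shows that $B_0{\sf q}=O(1)$. Applying (4.2) in both variables shows that the off-diagonal elements of ${\sf q}^TB_0{\sf q}$ tend to those of $Z^0$. Its diagonal elements vanish. With $P_{ja}=p_a(\xi_j)$ we obtain

$$
Z\to Z^0(u),\qquad P^T\tilde{\sf q}\to\Lambda^0(u),
$$

uniformly on ${\cal B}$.

We now fix $s$ so small that $\|Z-Z^0\|\le\rho/3$ and $P^T\tilde{\sf q}$ is invertible throughout ${\cal B}$. This fixes the shape of the device. From here on, constants may depend on this shape, but not on $h$, $u$ or the target.

Restoring $E_h$, we have for all sufficiently small $h$

$$
\|Z-Z^0\|\le2\rho/3,\qquad R=O(1),\qquad\tilde{\sf q}=O(1). \tag{4.5}
$$

### D. Radiation from the resonant modes

Split $V^T\tilde{\sf q}$ into the block $W_1$ belonging to the first $M$ channels and the remainder $W_2$. By (2.2),

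$$
W_1={\rm diag}(h^{\nu_a})\left[P^T\tilde{\sf q}+o(1)\right],\qquad W_2=O(h^{L+1}).
$$

Thus $W_1^{-1}=O(h^{-L})$, and the relative leakage $X=W_2W_1^{-1}$ is $O(h)$. We write

$$
V^T\tilde{\sf q}=TW,\qquad T=\begin{pmatrix}1\\X\end{pmatrix}(1+X^TX)^{-1/2},\qquad W=(1+X^TX)^{1/2}W_1 .
$$

The map $T$ is an isometry and differs by $O(h)$ from the inclusion of the first $M$ channels. The matrix $W$ is continuous in $u$, with $W=O(1)$ and $W^{-1}=O(h^{-L})$. Since $V=O(1)$, Eqs. (3.5) and (4.4) give

$$
K=h^\sigma\,TWZ^{-1}W^TT^T+h^\sigma V^TRV, \tag{4.6}
$$

and the last term is $O(h^\sigma)$.

### E. Tuning to a given network

Let $Q$ be an invertible real symmetric $M\times M$ matrix, and put

$$
\Phi(u)=Z(u)-h^\sigma W(u)^TQW(u).
$$

By (4.5) there is a constant $\beta>0$ such that $\|\Phi-Z^0\|\le\rho$ whenever $\|Q\|\le\beta h^{-\sigma}$. Lemma 3 then provides controls with $Z=h^\sigma W^TQW$. For these controls $Z$ is invertible, and (4.6) becomes

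$$
K=TQ^{-1}T^T+O(h^\sigma).
$$

Because $T$ is an isometry,

$$
{\cal C}(TQ^{-1}T^T)=1+T(U_Q-1)T^T,\qquad U_Q=(Q-i)(Q+i)^{-1}.
$$

The Lipschitz bound following (3.5) now gives

$$
\|S-U_Q\oplus1\|=O(h^\sigma)+O(h), \tag{4.7}
$$

uniformly in $Q$, however large $Q^{-1}$ may be.

It remains to reach every $U$. The real and imaginary parts of a symmetric unitary matrix commute, so $U$ has a real orthonormal eigenbasis. Every point of the unit circle lies within $2h^\sigma/\beta$ of $(\zeta-i)/(\zeta+i)$ for some real $\zeta$ with $0<|\zeta|\le\beta h^{-\sigma}$. Choosing the eigenvalues of $Q$ in this way gives $\|U-U_Q\|\le2h^\sigma/\beta$.

Since $\sigma\ge1$, the total error is $O(h)$. The $y_j$ are bounded on ${\cal B}$, so $\delta_j=O(h^{-\sigma})$. Normalizing the dipoles completes the proof of part (a).

## V. The minimum number of atoms

### A. Atoms at fixed positions

The arrangement may depend on $\varepsilon$, so counting dimensions is not enough to prove part (b). We count distinguishable settings instead, using Warren's theorem [21]: $k\ge N$ real polynomials of degree at most $D$ in $N$ variables take at most $(4eDk/N)^N$ patterns of nonzero signs. We may assume $1\le N\le N_*$.

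Consider the real symmetric matrices $K$ whose independent elements lie on a grid of spacing $4\varepsilon$ in $[-1/M,1/M]$. There are at least $(2M\varepsilon)^{-N_*}$ of them, and $\|K\|\le1$. The corresponding targets $U={\cal C}(K)$ satisfy

$$
\|K-K'\|=\tfrac12\|(1+iK)(U-U')(1+iK')\|\le\|U-U'\| .
$$

Distinct targets are therefore at least $4\varepsilon$ apart.

Choose one setting of the device for each target. The $M\times M$ blocks of the resulting scattering matrices are at least $2\varepsilon$ apart. For any two settings, the real or imaginary part of some element thus differs by more than $\varepsilon/M$.

Place thresholds $\vartheta$ in $[-1,1]$ with spacing $\varepsilon/M$, offset so that they avoid the finitely many values that occur. By (3.4), the functions

$$
|\det(A+i\Gamma)|^2({\rm Re}\,S_{ab}-\vartheta),\qquad|\det(A+i\Gamma)|^2({\rm Im}\,S_{ab}-\vartheta),\qquad a\le b\le M,
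$$

are polynomials of degree at most $2N$ in the tunable detunings. Their number lies between $N$ and $6M^3/\varepsilon$. Different chosen settings give different patterns of signs. Since $48e<131$, Warren's theorem yields

$$
(2M\varepsilon)^{-N_*}\le(131M^3/\varepsilon)^N,
$$

which is (3.6). If $N\le N_*-1$, it implies $1/\varepsilon<(262M^4)^{N_*}$. This proves part (b).

### B. The atoms must approach each other

The shrinking of the device is not an accident of our construction. Consider the two-dimensional model with $L\ge1$. If the total number of atoms is fixed and their mutual distances are bounded below, the error cannot tend to zero.

Suppose it did. Let $e$ be the channel $\sqrt2J_1\cos\phi$, and take the target that reverses its sign. The range of $S-1$ lies in the span of the rows $v_j$ of $V$, so $e$ is a limit of combinations $\sum_j\alpha_jv_j$. Pass to a subsequence along which every position, and every difference of positions, either converges or escapes to infinity.

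Since $J_0$ vanishes at infinity, $\Gamma$ tends to a block diagonal matrix. Its blocks belong to sets of distinct points and are positive definite. Hence the $\alpha_j$ stay bounded. The rows of escaping atoms tend weakly to zero, so $e$ is exactly a combination of the patterns of finitely many scalar point sources.

But $e$ is the pattern of the derivative of a point source at the origin. The two source distributions would have the same field outside a disc and, by analytic continuation, everywhere away from the sources. Their singularities differ, so this is impossible.

## VI. Optical components

### A. Mirrors, beam splitters and interferometers

Let $f_1,\dots,f_m\in\mathbb C^M$ be orthonormal input beams and $g_1,\dots,g_m\in\mathbb C^M$ the desired orthonormal outputs. Reciprocity requires $f_i^Tg_j=g_i^Tf_j$. This condition is also sufficient.

To see this, note that it makes all Hermitian inner products among the vectors $g_j+\bar f_j$ and $i(g_j-\bar f_j)$ real. An orthonormal basis of their real span can then be completed to the columns of a unitary matrix $O$. The symmetric unitary matrix $U=OO^T$ satisfies $U\bar v=v$ on this span, and hence $Uf_j=g_j$.

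For one input beam the condition is empty. The same device can reflect that beam, focus it, or divide it with any amplitudes and phases, within the $M$ channels. If the outputs are orthogonal to the time-reversed inputs, both sides of the condition vanish. Every $m\times m$ unitary matrix between such ports is then available, whether symmetric or not.

In three dimensions, for example, 66 atoms suffice for every lossless reciprocal network on the eleven electric dipole, magnetic dipole and electric quadrupole channels. This number cannot be reduced.

### B. Wave packets and tuning errors

Differentiating (3.4) with respect to the detunings gives

$$
dS=2i\,F^T{\rm diag}(d\delta_j)\,F,\qquad F=(A+i\Gamma)^{-1}V=A^{-1}V(1+iK)^{-1}.
$$

Changing the detunings by at most one adds $O(h^\sigma)$ to $E_h$, so the estimates of Secs. IV C and IV D remain valid. Equations (4.4) and (4.6) give

$$
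A^{-1}V=\tilde{\sf q}\,W^{-1}T^T(K-h^\sigma V^TRV)+h^\sigma RV .
$$

Both $K(1+iK)^{-1}$ and $(1+iK)^{-1}$ have norm at most one, so $F=O(h^{-L})$. The bound extends by continuity to points where $A$ is singular.

Errors of size $\gamma h^{2L+1}$ in the atomic frequencies therefore change $S$ by $O(h)$. In the Markov approximation, where ${\cal G}$, $V$ and $\gamma$ are constant over the pulse spectrum, a change of photon frequency just shifts all the detunings. A wave packet with its spectrum within $\gamma h^{2L+1}$ of $\omega$ then undergoes the target transformation with error $O(h)$. For fixed $L$, the size, tuning precision and bandwidth are all powers of the error.

### C. Several photons

Two-level atoms saturate, so multiphoton interference needs a separate argument. We use the Markov input-output form of the model [22]. In this form the evolution during a time interval is unitary and conserves the number of excitations. It acts only on the atoms and on the part of the field that passes during that interval. Without incoming light, a single atomic excitation decays in amplitude at least as fast as $e^{-\gamma\mu t}$, where $\mu>0$ is the smallest eigenvalue of $\Gamma$.

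Fix the device and the photon number $n$. Let the photons have any symmetric state in the $M$ channels and a common envelope $t_p^{-1/2}v(t/t_p)$, with $v$ normalized, bounded and supported in $[0,1]$. Divide time into bins of length $\tau$. The part of the state with two photons in the same or adjacent bins has norm $O(\sqrt{\tau/t_p})$. The rest is an orthogonal sum of at most $(t_p/\tau+1)^n$ terms, in each of which the photons occupy specified nonadjacent bins.

In one such term, project the atoms onto their ground state at the end of the empty bin following each photon. Each projection costs at most $e^{-\gamma\mu\tau}$ in relative norm. With the projections inserted, the evolution is a product of one-photon evolutions on disjoint intervals. The same product approximates the $n$-fold tensor power of the one-photon scattering operator, with relative error $O(e^{-\gamma\mu\tau})$.

By the Cauchy–Schwarz inequality, the true output and the linear-optical output differ in norm by

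$$
O\big(\sqrt{\tau/t_p}\big)+O\big(e^{-\gamma\mu\tau}(t_p/\tau+1)^{n/2}\big).
$$

For $\tau=(n+1)\ln(\gamma t_p)/(2\gamma\mu)$ this is $O\big(\sqrt{\ln(\gamma t_p)/(\gamma t_p)}\big)$. As $t_p\to\infty$ the spectrum of the envelope shrinks to $\omega$. The device therefore acts as $S^{\otimes n}$, which is within $nCh$ of $U^{\otimes n}$ on these states.

## VII. Conclusion

We have proved that two-level atoms in free space form a universal linear optical network, and that the minimum number of atoms for $M$ multipole channels is exactly $M(M+1)/2$. One fixed arrangement serves for all networks. Only the atomic frequencies are changed, and the error is proportional to the size of the arrangement. For long pulses, in the Markov approximation, the same device acts linearly on any fixed number of photons.

The result concerns ideal atoms, without motion or nonradiative loss. We have not estimated how the constants depend on $M$, and the guaranteed bandwidth decreases rapidly with $L$. The device therefore does not replace the large arrays of Ref. [1] for short pulses. The proof also uses a power-law near field, so it does not cover the logarithmic interaction of two-dimensional Helmholtz point scatterers.

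Section V B shows that in two dimensions a fixed number of well-separated atoms cannot reach arbitrarily small errors. It remains open how many additional atoms are needed when a minimum spacing or a minimum bandwidth is prescribed.
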